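# Exact weak-disorder line shapes of the transverse dynamic structure factor of the spin-½ isotropic XY chain with a correlated Lorentzian disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the random-averaged $zz$ dynamic structure factor of the spin-½ isotropic $XY$ chain with Lorentzian couplings. The transverse fields either depend linearly on the couplings or are independent of them. The results are exact to leading order in the disorder strength $\Gamma$. For incommensurate wave vectors we obtain in closed form the rounded steps and the rounded van Hove peak on the frequency scale $\Gamma$, where all orders of multiple scattering contribute. The wings of these features are found for commensurate wave vectors as well. The formulae show that a correlated disorder can leave a step almost intact, whereas a non-correlated one cannot.

&nbsp;

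Random spin-½ $XY$ chains have long served as a testing ground for the theory of disordered quantum magnets. For Lorentzian randomness their thermodynamics is known exactly. Lloyd's method [1] solves the chain in a random field [2], and its extension by John and Schreiber [3] solves the chain whose fields depend linearly on random couplings [4]. Much less is known about dynamics. The strong-disorder renormalization group describes low frequencies [5], whole profiles have been computed numerically for Heisenberg chains [6], and exact results exist when only the signs of the couplings are random [7]. For the Lloyd chain the wave function statistics at one energy is well understood [8,9], while Berezinskii's technique [10] treats two close energies for a Gaussian disorder.

Derzhko and Krokhmalskii [11] computed numerically the $zz$ dynamic structure factor of the model of Ref. 4. They observed that a correlated disorder may leave parts of the frequency profile almost unchanged, in contrast to a non-correlated one, and they interpreted this qualitatively through the density of states. An analytical treatment requires the average of a retarded and an advanced Green function at two distant energies, to which Lloyd's method does not apply. To our knowledge no such treatment has been given. The purpose of this paper is to derive the profiles, with proof, in the limit of weak disorder. This is not a calculation to finite order in the number of scatterings, since frequencies within $\Gamma$ of a singularity probe distances of the order of the localization length.

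We borrow two known tools: martingale estimates for transfer matrices (see, e.g., Ref. 12) and the averaging of multiple reflections over their phases [13]. Products of transmission amplitudes at different frequencies also appear in the theory of pulses in randomly layered media [14]. The randomness of the phases is proved below rather than assumed. For a Lorentzian disorder it is known to fail at rational wave numbers [8], and this is the origin of our arithmetic conditions.

We consider the infinite chain

$$H=\sum_n\Omega_ns_n^z+\sum_nJ_n\left(s_n^xs_{n+1}^x+s_n^ys_{n+1}^y\right),\tag{1}$$

$$J_n=-1+\xi_n,\qquad \Omega_n=\Omega_0+\frac a2(\xi_{n-1}+\xi_n)+b\,\zeta_n .\tag{2}$$

Here $a$ is real, $b\ge0$, and all $\xi_n,\zeta_n$ are independent with the density $\Gamma/[\pi(\xi^2+\Gamma^2)]$. The correlated model of Ref. 11 has $b=0$. Its non-correlated counterpart is obtained by replacing $(a,0)$ with $(0,|a|)$.

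The Jordan-Wigner transformation gives free fermions (magnons) with the one-particle matrix $\Omega_0+h$, where $h_{nn}=\Omega_n-\Omega_0$ and $h_{n,n+1}=h_{n+1,n}=J_n/2$. Since $\sum|J_n|^{-1}$ diverges on both half-lines, $h$ is essentially self-adjoint. A bar denotes the random average and a star denotes complex conjugation. Fix $0<\kappa<\pi$ and define $M$ by

$$\int f(E)f'(E')\,dM=\sum_ne^{-i\kappa n}\,\overline{f(h)_{0n}\,f'(h)_{0n}} .\tag{3}$$

This is a probability measure. Indeed, let $U={\rm diag}(e^{-i\kappa n})$, and equip the random matrices that transform like $U$ under lattice shifts with the scalar product $\langle X,X'\rangle=\sum_m\overline{X_{0m}^*X'_{0m}}$. Then $M$ is the joint spectral measure, in the vector $U$, of left and right multiplication by $h$. Wick's theorem gives [11]

$$\overline{S_{zz}(\kappa,\omega)}=2\pi\int F\,\delta(\omega+E-E')\,dM,\qquad F=\frac1{(1+e^{\beta(E+\Omega_0)})(1+e^{-\beta(E'+\Omega_0)})}.\tag{4}$$

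In the non-random chain only the pairs of magnons $(k,k'=k+\kappa)$ contribute. Their velocities are $v=\sin k$ and $v'=\sin k'$. Their energies $E=-\cos k$ and $E'=-\cos k'$ lie on the ellipse

$$p(E,E')\equiv E^2+E'^2-2EE'\cos\kappa-\sin^2\kappa=0 .\tag{5}$$

Two pairs belong to each frequency $0<\omega<\omega_u=2\sin\frac\kappa2$, and [15,11]

$$S_{zz}(\kappa,\omega)=\sum_{\rm pairs}\frac F{|v-v'|}.\tag{6}$$

At $\omega_u$ the pairs merge, with $k=(\pi-\kappa)/2$ and $v=v'=\cos\frac\kappa2$, and (6) diverges. We call the value of $F$ at this point $F_u$. At zero temperature (6) also has a step whenever one magnon of a pair crosses the Fermi level $-\Omega_0$. We denote by $V$ the velocity of the *other* magnon of that pair.

The results are expressed through the scattering on one impurity. If a single $\xi_n$, or a single $\zeta_n$, equals $\xi$ and all other variables vanish, matching plane waves gives the transmission amplitudes

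$$t^{J}_k=\frac{2i(1-\xi)\sin k}{(1-\xi)^2e^{ik}-(1+a\xi e^{ik})^2e^{-ik}},\qquad t^{\Omega}_k=\frac1{1+ib\xi/\sin k}.\tag{7}$$

We use these formulae for both signs of $\sin k$, so that $t_{-k}=t_k^*$, and put

$$\gamma(k,k')=\sum_{t=t^J,\,t^\Omega}\ \lim_{\delta\to0}\int_{|\xi|>\delta}\frac{d\xi}{\pi\xi^2}\left(1-t_k^*t_{k'}\right).\tag{8}$$

To evaluate (8), introduce $u_+=\frac{a+1}2\cot\frac k2$, $u_-=\frac{a-1}2\tan\frac k2$ and $u_0=b/\sin k$. Then

$$1-t^J_k=\sum_{\mu=\pm1}\frac{iu_\mu}{\xi^{-1}-\frac12(1+\mu a)+iu_\mu},\qquad 1-t_k^\Omega=\frac{iu_0}{\xi^{-1}+iu_0}.\tag{9}$$

Write $1-t^*t'=(1-t^*)+(1-t')-(1-t^*)(1-t')$ and integrate over $\xi^{-1}$ by residues. With primes referring to $k'$, the outcome is

$$\gamma=\sum_{\mu=\pm1}\left(|u_\mu|+|u'_\mu|\right)-\sum_{\mu,\nu=\pm1}\frac{|u_\mu|u'_\nu+u_\mu|u'_\nu|}{u_\mu+u'_\nu-\frac i2(\mu-\nu)a}+\frac{u_0|u_0|+u_0'|u_0'|}{u_0+u_0'},\tag{10}$$

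where indeterminate fractions are understood by continuity. Since $|t|\le1$, both terms of (8) have a non-negative real part, and ${\rm Re}\,\gamma>0$.

We shall prove three statements. In the first two, convergence as $\Gamma\to0$ means convergence of the integrals with any continuous, compactly supported function of $x$.

*(i) Let $0<\omega_0<\omega_u$, and let $k,\kappa,\pi$ be rationally independent for the pairs belonging to $\omega_0$. Then $\overline{S_{zz}(\kappa,\omega_0+\Gamma x)}$ tends to (6), with one change. For a pair that produces a zero-temperature step at $\omega_0$, the factor $F$ is replaced by*

$$\frac12\pm\frac1\pi\arctan\frac{x-V\,{\rm Im}\,\gamma}{|V|\,{\rm Re}\,\gamma},\tag{11}$$

*with the upper sign for an upward step.*

*(ii) Let $\kappa/\pi$ be irrational and, at zero temperature, let $|\Omega_0|\ne\sin\frac\kappa2$. Put $A=\max(1,|a|)$. Then, with the principal branch of the root,*

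$$\sqrt\Gamma\ \overline{S_{zz}(\kappa,\omega_u+\Gamma x)}\to F_u\sqrt{\frac2{\omega_u}}\ {\rm Re}\,\frac1{\sqrt{-x-iw}},\tag{12}$$

$$w=b+\frac{A^2+1}{2A}\left(1+\sin^2\frac\kappa2\right)-i\,\frac{A^2-1}{4A}\sin\kappa .\tag{13}$$

*(iii) The wings require no arithmetic condition. Under the same restriction on $\Omega_0$ as in (ii), as $\rho\to+0$,*

$$\lim_{\Gamma\to0}\frac1\Gamma\int_{\omega_u+\rho}^\infty\overline{S_{zz}}\,d\omega=\left(F_u+o(1)\right)\sqrt{\frac2{\omega_u\rho}}\ {\rm Re}\,w .\tag{14}$$

*At zero temperature and $0<|\Omega_0|<1$, let $\omega_0\in(0,\omega_u)$ be a step with $vv'\ne0$, on one side of which (6) vanishes. Integrating on that side, with a small fixed $\rho_0$, one has*

$$\lim_{\Gamma\to0}\frac1\Gamma\int_{\rho<|\omega-\omega_0|<\rho_0}\overline{S_{zz}}\,d\omega=\frac{|V|\,{\rm Re}\,\gamma}{\pi|v-v'|}\ln\frac1\rho+O(1).\tag{15}$$

The derivation starts with bounds on Green functions. We then study $M$ at intermediate distances from the ellipse, at finite distances, and at distances of order $\Gamma$, and finally combine the three regions.

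Let us first obtain the bounds. For now $E=-\cos k$ stays in a compact part of $(-1,1)$, $0<k<\pi$, and $z=E+i\eta$ with $\eta\in\{0,\Gamma,2\Gamma\}$. For $\eta>0$ we put $G=(h-z)^{-1}$. Positive constants $c,C$ do not depend on $\Gamma$, which is small. The equation $h\psi=z\psi$ is equivalent to

$$(1-\xi_n)\psi_{n+1}=(a\xi_n+2b\zeta_n-2z)\psi_n-\phi_n,\qquad \phi_{n+1}=(1-\xi_n)\psi_n-a\xi_n\psi_{n+1}.\tag{16}$$

Write $\psi_n=\alpha_n^++\alpha_n^-$, $\phi_n=e^{-ik}\alpha_n^++e^{ik}\alpha_n^-$ and $\Psi_n=(\alpha_n^+,\alpha_n^-)$. Then $\Psi_{n+1}=T_n\Psi_n$, where $\det T_n=1$ and $T_n$ depends only on the "cell" $(\xi_n,\zeta_n)$. For an empty cell and $\eta=0$ it equals $T={\rm diag}(e^{ik},e^{-ik})$. Put $\varepsilon_n=\max(|\xi_n|,|\zeta_n|)$ and $Y_j=T^{-j}T_{j-1}\cdots T_0$. We claim that

$${\rm Prob}\Big(\max_{j\le\ell}\|Y_j-1\|>s\Big)\le C\Gamma\ell/s,\qquad 0<s\le\tfrac12 .\tag{17}$$

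We may assume $\Gamma\ell\le s$. Emptying all cells with $\varepsilon_n>s$ changes the products with probability at most $C\Gamma\ell/s$. Afterwards $Y_{j+1}=(1+B_j)Y_j$ with independent $B_j$. They satisfy $\overline{\|B_j\|^2}\le C\Gamma s$, and $\|\overline{B_j}\|\le C\Gamma$ because the terms linear in $\xi_j,\zeta_j$ average to zero. Hence $\overline{{\rm Tr}\,Y_j^\dagger Y_j}\le2(1+C\Gamma)^j\le C$. Thus $Y_j-1$ is a martingale with mean square at most $C\Gamma\ell s$, plus a drift whose maximum has mean square at most $C(\Gamma\ell)^2$. The inequalities of Doob and Chebyshev give (17). The same holds for propagation to the left.

Next we show that

$$\overline{|G_{nn}|^{9/4}}\le C,\qquad\sum_{|n|\ge L}\overline{|G_{0n}|^2}\le\frac C\Gamma e^{-c\Gamma L}.\tag{18}$$

Let $Z^\pm$ be the supremum of $|\psi_0|^2/(\Gamma\sum_{\pm j\ge0}|\psi_j|^2)$ over the solutions of (16). These two variables are independent and do not exceed $1/\Gamma$. The identity ${\rm Im}\,G_{00}=\eta\sum_j|G_{j0}|^2$ implies $|G_{00}|\le\min(Z^+,Z^-)$.

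Let $\tau_1$ be the first $j$ at which $\|Y_j-1\|$ exceeds a small fixed constant. Let $\tau_2$ be the analogous length for the product restarted at $\tau_1$. Within each of these stretches a solution is close to a free one, so $|\psi_j|^2+|\psi_{j+1}|^2$ is comparable with the initial $|\Psi|^2$. Therefore

$$1/Z^+\ge c\Gamma\max\left\{\tau_1,\ (\tau_2-1)\|T_{\tau_1-1}\|^{-2}\right\}.$$

By (17), ${\rm Prob}(\tau_i\le\ell)\le C\Gamma\ell$. From (16), $\|T_n\|\le C(1+|\zeta_n|)(|J_n|+|J_n|^{-1})$, whence ${\rm Prob}(\|T_n\|>s)\le C\Gamma/s$ for $C\le s\le1/\Gamma$. For $C\le s\le1/\Gamma$ the event $Z^+>s$ requires $\tau_1\le C/(\Gamma s)$. It also requires either $\tau_2\le C/(\Gamma\sqrt s)$ or $\|T_{\tau_1-1}\|>s^{1/4}$. Consequently

$${\rm Prob}(Z^\pm>s)\le Cs^{-3/2}+Cs^{-5/4}.\tag{19}$$

By independence ${\rm Prob}(|G_{00}|>s)\le Cs^{-5/2}$, which is enough for the first bound in (18).

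For the second bound consider the flux $I_n={\rm Im}(\phi_n^*\psi_n)=v(|\alpha_n^+|^2-|\alpha_n^-|^2)$. By (16), $I_n-I_{n+1}=2\eta|\psi_n|^2$. For the solution that decays on the right, $I_n=2\eta\sum_{j\ge n}|\psi_j|^2$. If $|J_{n-1}|\le2$, then $I_{n+1}\le I_n\le|\psi_{n-1}|^2+|\psi_n|^2$, so that

$$I_{n+1}\le I_{n-1}/(1+2\eta).\tag{20}$$

Each bond satisfies this condition independently, with probability above ½. Apply (20) at every second site to $\psi_n=G_{n0}$, for which $I_1\le2|G_{00}|$. The Schwarz inequality then completes (18). These proofs remain valid if cells are emptied by any rule depending only on $n$ and $\varepsilon_n$.

We turn to intermediate distances. Let $\kappa_1,\dots,\kappa_4$ be the numbers $\pm k\pm k'$, let $d_j$ be the distance of $\kappa_j-\kappa$ from $2\pi\mathbb Z$, and let $d=\min d_j$. We shall prove

$$M\big([E-\Gamma,E+\Gamma]\times[E'-\Gamma,E'+\Gamma]\big)\le C\Gamma\,(1+d/\Gamma)^{-21/20}.\tag{21}$$

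What matters is that the exponent exceeds one. Introduce

$$q(x)=\frac{\Gamma^3}{(x^2+\Gamma^2)(x^2+4\Gamma^2)},\qquad q(h-E)=\tfrac13{\rm Im}\,G(E+i\Gamma)-\tfrac16{\rm Im}\,G(E+2i\Gamma).\tag{22}$$

Let $\mathcal M$ be the integral (3) with the functions $q(\cdot-E)$ and $q(\cdot-E')$. The left side of (21) is at most $C\Gamma^2\mathcal M$, and $\mathcal M\le C/\Gamma$ by (18). This settles $d\le C\Gamma$. Otherwise put $\ell_j=\lceil1/d_j\rceil$, $\ell=\sum\ell_j$ and $\theta=\Gamma\ell\le C\Gamma/d$. We may assume $\theta\le\frac12$.

The polynomial $Q(\lambda)=\prod_j(\lambda^{\ell_j}-e^{i\ell_j\kappa_j})=\sum_mQ_m\lambda^m$ has at most 16 terms with bounded coefficients, and $|Q(e^{i\kappa})|\ge c$. As a shift operator it annihilates every product of free solutions with energies $E$ and $E'$. With $\mathbf e_n$ the site vectors, put

$$\mathbf u_n=\sqrt{q(h-E)}\,\mathbf e_n,\qquad \mathbf u'_n=\sqrt{q(h-E')}\,\mathbf e_n,\qquad \mathbf D_n=\sum_mQ_m\,\mathbf u_{n+m}\otimes\mathbf u'_{n+m}.$$

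Stationarity gives

$$|Q(e^{i\kappa})|^2\mathcal M=\sum_ne^{-i\kappa n}\,\overline{(\mathbf D_0,\mathbf D_n)} .\tag{23}$$

Let $g_n={\rm Im}\,G_{nn}(E+i\Gamma)+{\rm Im}\,G_{nn}(E'+i\Gamma)$ and

$$\mathcal G_n=g_{n-1}+\sum_{m:\,Q_m\ne0}g_{n+m}+\frac1\ell\sum_{0\le m<\ell}g_{n+m}.$$

By (18), $\overline{\mathcal G_n^{9/4}}\le C$. Further, let

$$\Xi_n=\min\Big\{1,\ \theta+|\xi_{n-1}|+\max_{j\le\ell}\big(\|Y_j-1\|+\|Y'_j-1\|\big)\Big\},$$

where the products start at site $n$ and are taken at the real energies $E,E'$. By (17), $\overline{\Xi_n}\le C\theta\ln(1/\theta)$. We have

$$\|\mathbf D_n\|\le C\,\Xi_n\mathcal G_n .\tag{24}$$

For $\Xi_n\ge\frac12$ this follows from $\|\mathbf u_n\|^2\le g_n$. For $\Xi_n<\frac12$, note that $\mathbf u_n$ obeys (16) at $z=E$ with a source of norm $2\|(h-E)\mathbf u_n\|\le2\Gamma\sqrt{g_n}$. By variation of constants, $\mathbf u_{n+m}$ with $0\le m\le\ell$ differs by at most $C\Xi_n\sqrt{\mathcal G_n}$ from a free solution of norm at most $C\sqrt{\mathcal G_n}$. The same holds for $\mathbf u'$. Since $Q$ annihilates the product of the free parts, (24) follows.

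Take $L=C\Gamma^{-1}\ln(1/\theta)$ with a large $C$. By (18), the terms of (23) with $|n|>L$ sum to at most $C\theta^2/\Gamma$. For the other terms use (24), the inequality $2\mathcal G_0\mathcal G_n\le\mathcal G_0^2+\mathcal G_n^2$, stationarity and Hölder's inequality. They are bounded by a constant times

$$\overline{\Xi_0\,\mathcal G_0^2\,\Sigma}\le\big(\overline{\Xi_0}\big)^{1/18}\big(\overline{\mathcal G_0^{9/4}}\big)^{8/9}\big(\overline{\Sigma^{18}}\big)^{1/18},\qquad\Sigma=\sum_{|n|\le L}\Xi_n .$$

Grouping $n$ modulo $\ell+1$ splits $\Sigma$ into $\ell+1$ sums of independent variables with values in $[0,1]$. Each sum has mean at most $C\ln^2(1/\theta)$, so Chernoff's bound shows that the last factor is at most $C\ell\ln^2(1/\theta)$. Hence $\mathcal M\le C\Gamma^{-1}\theta^{19/18}\ln^3(1/\theta)$, which proves (21).

Consider now finite distances from the ellipse, with arbitrary real energies. Let $h_\xi$ describe the chain with one impurity, and let $\int d\nu$ stand for $\int d\xi/(\pi\xi^2)$ summed over the two kinds of impurity. On the set $p\ne0$ define $M_1$ by giving the weight $|\sum_n\psi_n^*e^{-i\kappa n}\psi'_n|^2$ to the energies of each two eigenstates $\psi,\psi'$ of $h_\xi$, and integrating with $d\nu$. Sums over scattering states are taken with $dk/2\pi$, and the sum over $n$ is an Abel sum. We claim that

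$$\Gamma^{-1}\int f\,dM\to\int f\,dM_1\tag{25}$$

for every bounded continuous $f(E,E')$ that vanishes near the ellipse.

Let $\chi_n=1$ if $\varepsilon_j\le1$ for all $|j-n|\le2$, and let $\chi_n=0$ otherwise. Put $X=U\chi$ and

$$W_1=U-X,\qquad W_2=h^2X+Xh^2-2\cos\kappa\,hXh-\sin^2\!\kappa\,X .$$

In the spectral representation $U=W_1+W_2/p$ wherever $p\ne0$. Both $W_i$ are five-diagonal, and by (5) they vanish without disorder. Their $n$th row is therefore bounded by $C\sigma_n$, where $\sigma_n=\min(1,\sum_{|j-n|\le4}\varepsilon_j)$. Here $\overline{\sigma_n}\le C\Gamma\ln(1/\Gamma)$ and $\overline{\sigma_n^2}\le C\Gamma$. By Lévy's continuity theorem and polarization, (25) follows if, for $W,W'\in\{W_1,W_2\}$ and fixed real $t,t'$,

$$\frac1\Gamma\sum_{m,n,n'}\overline{W^*_{0m}(e^{ith})_{0n}W'_{nn'}(e^{it'h})_{n'm}}\to\int d\nu\ {\rm Tr}\big(W_\xi^\dagger e^{ith_\xi}W'_\xi e^{it'h_\xi}\big).\tag{26}$$

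We split the sum according to the size of $n$. For $8<|n|\le\Gamma^{-1/2}$ the variables $\sigma_0,\sigma_n$ are independent, and these terms total $O(\Gamma^{3/2}\ln^2\Gamma)$.

For larger $|n|$, let $\hat x_n$ be the signed number of bonds with $|J|\le2$ between $0$ and $n$. Then $\|[h,\hat x]\|\le2$, so $\|\hat xe^{ith}\mathbf e_m\|\le|m|+2|t|$. Apart from an event of exponentially small probability, $|\hat x_n|,|\hat x_{n'}|\ge c\Gamma^{-1/2}$ in these terms. By the Schwarz inequality they total $O(\Gamma\,\overline{\sigma_0})=o(\Gamma)$.

The terms with $|n|\le8$ are bounded by $C\min(1,\sum_{|j|\le12}\varepsilon_j^2)$. Configurations in which none of the variables of these cells exceeds $\delta$ in modulus contribute $O(\Gamma\delta)$. Those in which two or more do contribute $O(\Gamma^2/\delta^2)$. If exactly one does, its density divided by $\Gamma$ tends to $1/(\pi\xi^2)$, and $e^{ith}\to e^{ith_\xi}$ strongly, in probability. The sum over its position produces the trace. Letting $\delta\to0$ proves (26).

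We need two properties of $M_1$. First, it gives no weight to any line $E'-E=\omega\ne0$. The continuous spectrum of $h_\xi$ is absolutely continuous, so such a weight would require two different bound states. These occur only for a bond impurity. By (7) their energies are $-\frac12(\lambda_\pm+\lambda_\pm^{-1})$ with $\lambda_\pm=\pm(1-\xi)-a\xi$. Their difference is a non-constant rational function of $\xi$, so it takes a given value only at finitely many points.

Second, near a pair with $vv'\ne0$, with signed wave numbers and $d=k'-k-\kappa$,

$$dM_1=\frac{dk\,dk'}{2\pi^2}\left[\frac{{\rm Re}\,\gamma}{d^2}+O\Big(\frac1{|d|}\Big)\right].\tag{27}$$

To see this, collect the coefficients of $e^{ikn}$ in the two scattering states of energy $E$ into vectors $\mathbf c_<$ and $\mathbf c_>$, to the left and right of the impurity. These are unit vectors with $(\mathbf c_<,\mathbf c_>)=t_k$. Summing geometric series, we find that the four matrix elements form

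$$\frac{\mathbf c_<^*\otimes\mathbf c'_<-\mathbf c_>^*\otimes\mathbf c'_>}{id}+O\big(\min(1,|\xi|)\big).$$

The squared norm of the numerator is $2-2{\rm Re}\,t_k^*t_{k'}=O(\min(1,\xi^2))$. Integration with $d\nu$ gives (27).

It remains to treat distances of order $\Gamma$. Let $k,k'$ depend on $\Gamma$ and converge to points of $(0,\pi)$. Suppose that

$$\Gamma^{-1}\,{\rm dist}(mk+m'k',\pi\mathbb Z)\to\infty\quad\text{for all integers }(m,m')\ne(0,0).\tag{28}$$

We shall show that, when $\Gamma n$ tends to a finite positive limit and $\eta,\eta'\in\{\Gamma,2\Gamma\}$,

$$\overline{{\rm Im}\,G_{0n}(z)\,{\rm Im}\,G_{0n}(z')}=\frac{e^{-n(\eta/v+\eta'/v')}}{2vv'}\sum_\pm{\rm Re}\,e^{i(k'\mp k)n-\Gamma n\gamma(\pm k,k')}+o(1).\tag{29}$$

Define a pruned chain, marked by a tilde, by emptying all cells with $\varepsilon_j\le\delta$ or $|j|>L=\lfloor R/\Gamma\rfloor$. We first check that $G_{0n}-\tilde G_{0n}\to0$ in probability when $\Gamma\to0$, then $\delta\to0$, then $R\to\infty$.

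At fixed $R$, the quantity $\max_{j\le L}\|\tilde Y_j\|$ is bounded in probability uniformly in $\delta$ and $\Gamma$. Indeed, by the estimates preceding (19), this holds both for the number of restarts up to $L$ and for $\max_{j\le L}\|\tilde T_j\|$. Given the pruned chain, the emptied cells are independent and symmetric, with $\overline{\varepsilon_j^2}\le C\Gamma\delta$. Hence $\tilde Y_j^{-1}Y_j$ obeys the recursion used for (17), with $\|\overline{B_j}\|$ and $\overline{\|B_j\|^2}$ both $O(\Gamma\delta)$ when $\|\tilde Y_j\|$ is bounded. It follows that $\max_{j\le L}\|Y_j-\tilde Y_j\|\to0$ in probability.

Normalize the solution $\psi$ that decays on the right by $\Psi_0=(1,r)$, and the one that decays on the left by $(l,1)$. The sign of the flux gives $|r|,|l|<1$, and

$$G_{0n}=\frac iv\,\frac{(1+l)\,\psi_n}{1-lr},\qquad |r-\tilde r|=|\det(Y_L\Psi_0,Y_L\tilde\Psi_0)|\le|\Psi_L|\big(|\tilde\Psi_L|+2\|Y_L-\tilde Y_L\|\big).$$

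By (20), and by (19) at the sites $L-1$ and $L$, both $|\Psi_L|$ and $|\tilde\Psi_L|$ are small in probability for large $R$. Thus $r-\tilde r\to0$, and likewise $l-\tilde l\to0$. Also $\psi_n-\tilde\psi_n\to0$, since $\Psi_n=T^nY_n\Psi_0$. The denominator stays away from zero in probability, because $v(1-|r|^2)=I_0\ge c\Gamma(\tau_1-1)$. This proves the claim.

Since $|{\rm Im}\,G_{0n}|^2\le|G_{00}G_{nn}|$, the product in (29) has a bounded moment of order $9/8$ for both chains. We may therefore compute its average in the pruned chain and pass to limits in distribution.

At fixed $\delta$ and $R$, mark each retained cell by $\Gamma j$, by its impurity, and by the phases $e^{2ikj},e^{2ik'j}$. By (28), $\Gamma\sum_jf(\Gamma j)e^{2i(mk+m'k')j}\to0$ for every continuous, compactly supported $f$. The marked cells thus converge to a Poisson process with intensity $d\nu$ per unit length, restricted to $|\xi|>\delta$, and with independent uniform phases. In the variables $T^{-j}\Psi_j$ an empty stretch of $m$ cells acts as ${\rm diag}(e^{-\eta m/v},e^{\eta m/v})+o(1)$. Up to $o(1)$, therefore, $\tilde G_{0n}$ is a continuous function of $e^{ikn}$ and the marks. The two Green functions involve different phases and can be averaged over them separately.

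Take the rightmost impurity with $j\ge0$. Just to its left the decaying solution is proportional to $t_k^{-1}(1,r_je^{2ikj})$, where $|r_j|<1$ is the modulus of its reflection amplitude. The Green function is a fractional-linear function of $r_je^{2ikj}$, with denominator $1-l_jr_je^{2ikj}$, and $|l_j|\le1$ by the sign of the flux. By the mean value theorem for analytic functions, averaging over this phase amounts to putting $r_j=0$. The factor $t_k$ survives if $j<n$ and cancels otherwise.

Repeating the argument, and treating $j<0$ from the left, we obtain the phase average

$$\frac iv\,e^{ikn-\eta n/v}\prod_{0\le j<n}t_k^{(j)} .$$

The product of the two imaginary parts contains $\prod t_k^*t_{k'}$ and $\prod t_kt_{k'}$. Their Poisson averages are $\exp[-\Gamma n\int_{|\xi|>\delta}d\nu\,(1-t^*_{\pm k}t_{k'})]$. Letting $\delta\to0$ gives (29).

Now return to signed wave numbers. Take a pair $(k,k+\kappa)$ that satisfies (28), with energies $E_0,E_0'$ and with $vv'$ bounded away from zero. Put $y=(E-E_0)/\Gamma$ and $y'=(E'-E_0')/\Gamma$. Then, on compactly supported continuous test functions,

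$$\frac{dM}\Gamma\to\frac{\mathcal L(D)}{2\pi|vv'|}\,dy\,dy',\qquad\mathcal L(D)=\frac1\pi{\rm Re}\frac1{\gamma-iD},\qquad D=\frac{y'}{v'}-\frac yv .\tag{30}$$

Indeed, shifts of order $\Gamma$ preserve (28). Multiply (29), whose left side is even in $n$, by $\Gamma\pi^{-2}e^{-i\kappa n}$ and sum over $n$. The bounds (18) justify the limit under the sum. Only the non-oscillating term survives, and it gives

$$\frac1{2\pi^2|vv'|}\,{\rm Re}\left[\gamma+\frac\eta{\Gamma|v|}+\frac{\eta'}{\Gamma|v'|}-iD\right]^{-1}.$$

This is the right side of (30) convolved with Lorentzians of widths $\eta/\Gamma$ and $\eta'/\Gamma$. By (22), the convolutions with the kernel $[(y^2+1)(y^2+4)]^{-1}$ in each variable converge as well.

By (21), unit squares with $|y|,|y'|\le c/\Gamma$ have bounded scaled weight. The remaining weight is at most $1/\Gamma$ and meets a kernel of order $\Gamma^4$. Hence every subsequential limit of $M/\Gamma$ is uniformly bounded on unit squares and has the same convolution as the right side of (30). The Fourier transform of the kernel is proportional to $2e^{-|t|}-e^{-2|t|}$ and has no zeros. Wiener's Tauberian theorem then identifies the limit and proves (30).

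We can now combine the three regions. For statement (i) we need $M/\Gamma$ on a strip $|E'-E-\omega_0|\le C\Gamma$. Outside small fixed neighbourhoods of the two pairs its weight tends to zero, by (25) and the first property of $M_1$. Inside them $d\ge c|E-E_0|-C\Gamma$, because $v\ne v'$. By (21), the part with $|y|>y_0$ then has weight at most $Cy_0^{-1/20}$. Rational independence implies $vv'\neq0$ and (28), so (30) applies to the rest and gives

$$\overline{S_{zz}(\kappa,\omega_0+\Gamma x)}\to\sum_{\rm pairs}\frac1{|vv'|}\int dy\ F\,\mathcal L\Big(\frac{y+x}{v'}-\frac yv\Big).\tag{31}$$

If $F$ is continuous at a pair, its term equals $F/|v-v'|$. At a step $F$ is the indicator of $y<0$ or of $y+x>0$. In both cases $D=x/V$ at the end point of the integration, which yields (11).

For statement (ii) take a test function $f(x)$ and a continuous, compactly supported $\varphi\ge0$ with unit integral. Insert $1=\Gamma^{-1}\int dE_0\,\varphi((E-E_0)/\Gamma)$ into (4). By (25), the part of the strip outside a fixed neighbourhood of the merged pair contributes $O(\sqrt\Gamma)$ to (12). Inside it, let $E_0$ belong to the pair with $k=(\pi-\kappa)/2+\sqrt\Gamma s$. Then

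$$dE_0=\sqrt\Gamma\sin k\,ds,\qquad x=y'-y-\tfrac12\omega_us^2+o(1)\quad\text{at fixed }s.$$

Condition (28) holds for every $s\ne0$. For $m\ne m'$ this is because $\kappa/\pi$ is irrational. For $m=m'$ it is because $k+k'-\pi=2\sqrt\Gamma s$. By (21), the integrand of the $s$-integral is bounded by $C(1+s^2)^{-21/20}$. Dominated convergence and (30) give

$$\sqrt\Gamma\ \overline{S_{zz}(\kappa,\omega_u+\Gamma x)}\to\frac{F_u}\pi\,{\rm Re}\int_{-\infty}^\infty\frac{ds}{v\gamma-i(x+\omega_us^2/2)},\tag{32}$$

which is (12) with $w=v\gamma(k,\pi-k)$.

To obtain (13), put $k'=\pi-k$ in (10). The last term equals $b/v$. The first sum and the terms with $\mu=\nu$ give $A(2/v-v)$. The terms with $\mu\ne\nu$ vanish for $|a|\le1$, and for $|a|>1$ they add $-\frac{A^2-1}{2A}(2/v-v+i\sin\frac\kappa2)$. Multiplication by $v=\cos\frac\kappa2$ gives (13).

Statement (iii) uses only (25) and (27), neither of which requires (28). At fixed $\rho$ the relevant regions are separated from the ellipse, and their boundaries carry no $M_1$-weight. The parts away from the singular pair contribute $O(1)$. Near the merged pair put $s=k-(\pi-\kappa)/2$. The region is $vd>(\rho+\omega_us^2/2)(1+o(1))$, and integration of (27) gives the leading term

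$$\frac{F_u\,v\,{\rm Re}\,\gamma}{\pi}\int\frac{ds}{\rho+\omega_us^2/2},$$

which is (14). Near a step the region is a wedge in which $|d|$ is comparable with the distance to the pair, so the corrections to the linear approximation are integrable. At fixed $\omega$, the variable $|d|$ runs upwards from $|\omega-\omega_0|/|V|$. The resulting density is $|V|\,{\rm Re}\,\gamma/(\pi|v-v'||\omega-\omega_0|)$, and its integral is (15). This completes the proof.

Let us discuss the results, beginning with the peak. For $F_u>0$ the profile (12) corresponds to a height

$$F_u\left(\frac{3\sqrt3}{4\,\omega_u\,\Gamma\,{\rm Re}\,w}\right)^{1/2}.$$

For $b=0$ and $|a|\le1$, formula (13) does not contain $a$. The correlated fields then add nothing to the broadening caused by the couplings. For $|a|>1$ they add $\frac{(A-1)^2}{2A}(1+\sin^2\frac\kappa2)$ to ${\rm Re}\,w$, which is less than $|a|$. Independent fields with the same distribution add exactly $|a|$. Thus, for every $a\ne0$, the correlated disorder gives the narrower and higher peak.

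For $\kappa=2\pi/3$, discussed in Ref. 11, the wing (14) is governed by ${\rm Re}\,w\approx1.75$ for $a=\pm1.01$ and by ${\rm Re}\,w=2.76$ for the non-correlated disorder. This ordering agrees with the numerical observation made there.

The widths cannot be inferred from the averaged one-magnon Green function. For $b=0$ and $|a|\ge1$, a product of two averaged Green functions would retain only the first sum in (10). It would give $w=2|a|$ instead of (13), an overestimate by up to a factor of two at $|a|=1$.

Consider next the steps. According to (11), a step is convolved with a Lorentzian of half-width $\Gamma|V|\,{\rm Re}\,\gamma$. The same coefficient controls the weight (15) transferred across the threshold. Let $s$ be the ratio of $|V|$ to the Fermi velocity. The last term of (10) gives

$$|V|\,{\rm Re}\,\gamma\ \ge\ b\,\frac{1+s^2}{1+s}\ \ge\ 2(\sqrt2-1)\,b .\tag{33}$$

A non-correlated disorder therefore erodes every step by an amount bounded from below uniformly in the wave vector and the mean field. No such bound holds for the correlated disorder with $|a|=1$. For $a=-1$ one has $\gamma\le|\tan\frac k2|+|\tan\frac{k'}2|$, so $|V|\gamma$ vanishes quadratically as the pair approaches the bottom of the band. For $a=1$ the same happens at the top.

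As an example take $\Omega_0=0.5$ and $\kappa=\pi/4$, as in Ref. 11. At the lower step $k=\pi/12$ and $k'=\pi/3$. Substitution in (10) gives $|V|\,{\rm Re}\,\gamma\approx0.13$ for $a=-1.01$, $1.69$ for $a=1.01$, and $1.75$ for the non-correlated disorder. At the upper step, where $k=\pi/3$ and $k'=7\pi/12$, the corresponding values are $1.0$, $1.4$ and $2.3$. These wave numbers are commensurate, so it is (15) that applies to them. The values match the pattern reported in Ref. 11: the lower step survives only for $a=-1.01$, and the upper one is eroded in all three cases.

To summarize, we have derived the weak-disorder frequency profiles of the transverse dynamic structure factor for the correlated and the non-correlated Lorentzian $XY$ chain, including the range $|a|<1$ where the method of Refs. 3 and 4 does not apply. At incommensurate wave numbers, momentum conservation for the two magnons is replaced by the Lorentzian (30) with the explicit complex width (10). The observations of Ref. 11 thereby become the quantitative statements (13) and (33). Our formulae are limits as $\Gamma\to0$ and carry no error bound at a given $\Gamma$, so the comparison with the data for $\Gamma=0.1$ is qualitative. The central parts of the lines at commensurate wave numbers, the case $\kappa=\pi$, pairs containing a band-edge magnon, and the threshold at $\omega=0$ remain open.
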